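\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the lower bound\\ for adaptive linearity tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linearity test reads a few values of a Boolean function and tries to
tell linear functions from those nearly uncorrelated with every linear
function. Lovett's theorem (2008) states that an adaptive test with
completeness $c$, soundness $s$ and $q\ge 1$ queries on average
satisfies $s+1-c\ge 2^{-q+\phi(q)}$, where $\phi(q)(\phi(q)+1)/2=q$.
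This matches the Complete Graph Test of Samorodnitsky and Trevisan.

We give a short proof. The hard instance is a random linear function of
the triple $(a,b,ab)$, where $a,b$ range over a finite field. It fools
the test because of the distributive law, and it is far from linear
because nonzero field elements are invertible. No Fourier analysis,
Gowers norms or theory of quadratic forms is needed.

The proof also corrects the statement. The inequality holds for every
$q\ge1$ if queries are counted in the worst case, and for every $q\ge3$
if they are counted on average. For average query complexity
$1\le q<3$ it is false, and the optimal bound is $1-q/6$. In fact the
bound we prove is attained for every $q$.
\end{abstract}

\section{Introduction}\label{intro}

How small can the error of a linearity test be, given its number of
queries? The test has oracle access to $f:\F_2^n\to\F_2$. It should
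accept a linear $f$ with probability at least $c$, the
\emph{completeness}. It should accept an $f$ that is nearly
uncorrelated with all linear functions with probability at most about
$s$, the \emph{soundness}. The question arose in the construction of
query-efficient PCPs.

The basic test, due to Blum, Luby and Rubinfeld \cite{BLR93}, checks
that $f(x+y)=f(x)+f(y)$ at a random pair $x,y$. It makes three queries,
and Bellare et al.\ \cite{BCH96} showed that its soundness is $1/2$.
Trevisan \cite{Tre98} proposed sharing queries among several such
checks. The \emph{graph test} of a graph with $k$ vertices and $r$
edges has two steps:
\begin{enumerate}
\item Assign an independent uniform point $x_i\in\F_2^n$ to each vertex $i$.
\item Accept iff $f(x_i+x_j)=f(x_i)+f(x_j)$ for every edge $ij$.
\end{enumerate}
It makes $k+r$ queries and accepts every linear function.
Samorodnitsky and Trevisan \cite{ST00} proved that its soundness is
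$2^{-r}$; see also H{\aa}stad and Wigderson \cite{HW03}. The complete
graph gives $q=k(k+1)/2$ and $s=2^{-q+k}$.

In \cite{ST06}, Samorodnitsky and Trevisan used Gowers norms to show
that non-adaptive tests cannot improve on this trade-off. A reduction
of Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05} extends the result
to adaptive tests. Lovett \cite{Lov08} gave a direct proof, the simplest
we know of. His main theorem asserts that
\begin{equation}\label{lovett}
s+1-c\ \ge\ 2^{-q+\phi(q)},\qquad\text{where}\quad
\phi(q)=\frac{\sqrt{8q+1}-1}{2},
\end{equation}
for every adaptive test that makes at most $q$ queries on average,
$q\ge1$.

This statement cannot be proved exactly as printed. Run the BLR test
with probability $1/3$, and otherwise accept. Then $c=1$, $q=1$ and
$s=5/6$, whereas the right side of \eqref{lovett} is $1$. The cause is
the end of the proof of the main lemma of \cite{Lov08}, which uses
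$\E\,\psi(d)\le\psi(\E\,d)$ for a convex function $\psi$. Jensen's
inequality goes the other way. The step is harmless when every run
makes at most $q$ queries, but it leaves the average-case statement
unproved.

We give a simpler proof, which establishes \eqref{lovett} for every $q$
for which it is true: all $q\ge1$ in the worst case, and all $q\ge3$ on
average. For the remaining values it gives the optimal replacement.

\subsection{Our techniques}

Read two halves of the input $x$ as elements $x',x''$ of a finite
field, and \emph{lift} $x$ to $\hat x=(x,x'x'')$. Our hard instance is
a random linear function of $\hat x$. Thus a test sees a random linear
function in both cases, evaluated either at its queries or at their
lifts, and all we need to know is how much lifting can increase rank.
Expanding one product shows that rank $k$ increases by some
$r\le\binom k2$. A run on a linear function is then reproduced on the
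hard instance with its probability multiplied by $2^{-r}$, and it costs
at least $k+r$ queries. These are exactly the parameters of a graph
test with $k$ vertices and $r$ edges.

Quadratic hard instances go back to \cite{ST00,ST06}. The plan of
comparing two distributions leaf by leaf, and the bound
$k+\binom k2$, are Lovett's. The functions we use are classical bent
functions of Maiorana--McFarland type \cite{McF73,Nyb91}.

The simplification comes from using this small family, through the
lift, in place of all quadratic polynomials. The identity
\eqref{expand} below replaces the notions of quadratic dependence and
quadratic rank in \cite{Lov08}, together with the third-derivative
identity and the induction used to bound that rank. Moreover, every
nonlinear member of the family is far from linear, for an elementary
reason. This removes both the Fourier spectrum of quadratic forms and
the count of low-rank matrices. The worst-case bound then follows at
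once. The average-case bound needs one more observation, that the
trade-off curve of graph tests is convex. The lower bound uses no
result from the papers cited.

\section{Preliminaries}\label{prelim}

\subsection{Linearity tests}

We use the definitions of \cite{Lov08}. The \emph{agreement} of
$f,g:\F_2^n\to\F_2$ is $|\E_x(-1)^{f(x)+g(x)}|$. We call $f$
\emph{$\epsilon$-far from linear} if it has agreement at most
$\epsilon$ with each linear function.

\begin{defi}
A \emph{test tree} is a finite binary decision tree. Each inner vertex
queries $f$ at a point of $\F_2^n$ and branches on the answer, and each
leaf accepts or rejects. An \emph{adaptive test} $\T$ consists of a
distribution on test trees for each $n$. It has
\begin{enumerate}
\item \emph{completeness} $c$ if each linear function is accepted with
probability at least $c$;
\item \emph{soundness} $s$ if each $\epsilon$-far function is accepted
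with probability at most $s+\epsilon'(\epsilon)$, where $\epsilon'$ does
not depend on $n$ and tends to $0$ with $\epsilon$;
\item \emph{query complexity} $q$ if every run makes at most $q$
queries, and \emph{average query complexity} $q$ if on each function
the expected number of queries is at most $q$.
\end{enumerate}
\end{defi}

To state the theorem, let $N(r)$ be the number of queries made by the
cheapest graph test with $r$ edges:
\[
N(r)=r+\min\Big\{k\ge0:\tbinom k2\ge r\Big\}.
\]
For $r=0,1,2,\dots$ its values are $0,3,5,6,8,9,10,\dots$. Let
$\sigma:[0,\infty)\to(0,1]$ be the function whose graph joins the
points $(N(r),2^{-r})$ by line segments. In particular
$\sigma(q)=1-q/6$ on $[0,3]$. Recall that $\phi(q)$ is the nonnegative
solution of $\phi(\phi+1)/2=q$.

\begin{thm}[main theorem]\label{main}
Let $\T$ be an adaptive test with completeness $c$ and soundness $s$.
\begin{enumerate}
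\item If $\T$ has query complexity $q\ge1$, then
$s+1-c\ge2^{-q+\phi(q)}$.
\item If $\T$ has average query complexity $q$, then
$s+1-c\ge\sigma(q)$. For $q\ge3$ this implies
$s+1-c\ge2^{-q+\phi(q)}$.
\end{enumerate}
\end{thm}

The bound $\sigma(q)$ is attained. Write $q=(1-t)N(r)+tN(r+1)$ with
$t\in[0,1]$. Run the cheapest graph test with $r$ edges with
probability $1-t$, and the one with $r+1$ edges otherwise. By the
result of \cite{ST00} quoted above, this test has perfect completeness,
average query complexity $q$ and soundness $\sigma(q)$.

\begin{cor}
The least value of $s+1-c$ among adaptive tests of average query
complexity $q$ is $\sigma(q)$. In particular, the Complete Graph Test
is optimal among them when $q=k(k+1)/2$, $k\ge2$.
\end{cor}

\begin{rem}
Inequality \eqref{lovett} fails for every average query complexity
$1\le q<3$. The test just described runs BLR with probability $q/3$ and
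has $s+1-c=1-q/6$. Since $\phi$ is concave with $\phi(1)=1$ and
$\phi(3)=2$, we have $\phi(q)\ge(q+1)/2$, and so
\[
2^{-q+\phi(q)}\ \ge\ \tfrac12\cdot 2^{(3-q)/2}
\ \ge\ \tfrac12+\tfrac{\ln2}{4}(3-q)
\ >\ \tfrac12+\tfrac16(3-q)\ =\ 1-\tfrac q6 .
\]
\end{rem}

\section{Lifted linear functions}\label{lifted}

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Identify $\F_2^m$, as a vector
space, with the field $K$ of order $2^m$. For $x\in\F_2^n$, let
$x'\in K$ be its first $m$ coordinates and $x''\in K$ the next $m$. The
\emph{lift} of $x$ is
\[
\hat x=(x,\;x'x'')\in\F_2^n\times K .
\]
A \emph{random lifted function} is $f(x)=F(\hat x)$, where
$F:\F_2^n\times K\to\F_2$ is a uniformly random linear function.
Linearity and rank are always over $\F_2$.

The main theorem follows from two lemmas.

\begin{lemma}\label{acceptlemma}
Let $\T$ have completeness $c$, and let $p$ be the probability that it
accepts a random lifted function. Then both parts of
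Theorem~\ref{main} hold with $p$ in place of $s$.
\end{lemma}

\begin{lemma}\label{farlemma}
A random lifted function is $2^{-m}$-far from linear with probability
at least $1-2^{-m}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{farlemma} and soundness,
$p\le s+\epsilon'(2^{-m})+2^{-m}$. Apply Lemma~\ref{acceptlemma} and
let $n\to\infty$.
\end{proof}

We prove Lemma~\ref{acceptlemma} in Section~\ref{acceptsection} and
Lemma~\ref{farlemma} in Section~\ref{farsection}.

\section{Linearity test applied to a random lifted function}
\label{acceptsection}

For $S\subseteq\F_2^n$, write $\hat S=\{\hat x:x\in S\}$.

\begin{lemma}\label{ranklemma}
If $\rank S=k$, then $\rank\hat S=k+r$ with $0\le r\le\binom k2$.
\end{lemma}

\begin{proof}
Since $\hat S$ projects onto $S$, we have $r\ge0$. Let $x_1,\dots,x_k$
be a basis of the span of $S$. For $x=\sum_{i\in I}x_i$, the
distributive law gives
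\begin{equation}\label{expand}
\hat x=\sum_{i\in I}\hat x_i
+\sum_{i,j\in I,\ i<j}\big(0,\;x_i'x_j''+x_j'x_i''\big).
\end{equation}
So $\hat S$ lies in the span of $k+\binom k2$ vectors.
\end{proof}

The next lemma is needed only for average query complexity.

\begin{lemma}\label{sigmalemma}
The function $\sigma$ is decreasing and convex, and
$\sigma(q)\ge2^{-q+\phi(q)}$ for $q\ge3$.
\end{lemma}

\begin{proof}
The gaps $\Delta_r=N(r+1)-N(r)$ begin with $\Delta_0=3$ and
$\Delta_1=2$. For $r\ge1$ they equal $1$ or $2$, because one more
vertex makes room for another edge. Hence $\Delta_r\le2\Delta_{r+1}$
for all $r$. This says that the slopes $-2^{-r-1}/\Delta_r$ of
$\sigma$, which are negative, are nondecreasing.

Let $h(q)=2^{-q+\phi(q)}$. For $q\ge3$ we have $u=\sqrt{8q+1}\ge5$, so
\[
\frac{h''(q)}{h(q)\ln2}=\Big(1-\frac2u\Big)^2\ln2-\frac8{u^3}
\ \ge\ \frac{9\ln 2}{25}-\frac8{125}\ >\ 0 .
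\]
Thus $h$ is convex on $[N(1),\infty)$, and it suffices to compare it
with $\sigma$ at the points $N(r)$. There $N(r)=k+r\le k(k+1)/2$ for
some $k$, so $\phi(N(r))\le k$ and $h(N(r))\le2^{-r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{acceptlemma}]
Let $g$ be a uniformly random linear function on $\F_2^n$, and let
$f(x)=F(\hat x)$ be a random lifted function. We use one fact: on a set
of rank $t$, a uniformly random linear function coincides with a given
linear function with probability $2^{-t}$.

Fix a test tree and a leaf $v$ that is reached by some linear function
$g_0$. Let $d$ be the depth of $v$, let $S$ be the set of points
queried on the way to $v$, and let $k,r$ be as in
Lemma~\ref{ranklemma}. Since $\rank\hat S\le|S|\le d$, we have
\begin{equation}\label{graph}
k+r\le d\qquad\text{and}\qquad 0\le r\le\tbinom k2 .
\end{equation}
A function reaches $v$ iff it coincides with $g_0$ on $S$. For $g$ this
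has probability $2^{-k}$. For $f$ it means that $F$ coincides on
$\hat S$ with the linear function $(x,z)\mapsto g_0(x)$, which has
probability $2^{-k-r}$. Therefore
\[
\P[f\text{ reaches }v]=2^{-r}\,\P[g\text{ reaches }v].
\]
Sum over the accepting leaves of this kind, and average over the tree.
Regarding $d,k,r$ now as random variables, determined by a run of $\T$
on $g$, we get
\begin{equation}\label{key}
p\ \ge\ \E\big[2^{-r}\,\mathbf 1_{\{g\text{ is accepted}\}}\big]
\ \ge\ \E\big[2^{-r}\big]-(1-c).
\end{equation}
It remains to bound $\E[2^{-r}]$ from below using \eqref{graph}.

\emph{Query complexity $q\ge1$.} Put $\phi=\phi(q)\ge1$. If $k\ge\phi$,
then $r\le d-k\le q-\phi$. If $k<\phi$, then
$r\le\binom k2\le\phi(\phi-1)/2=q-\phi$. So $2^{-r}\ge2^{-q+\phi}$ in
every run.

\emph{Average query complexity $q$.} By \eqref{graph}, $N(r)\le d$.
Lemma~\ref{sigmalemma} and Jensen's inequality give
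\[
\E\big[2^{-r}\big]=\E\,\sigma(N(r))\ \ge\ \E\,\sigma(d)
\ \ge\ \sigma(\E\,d)\ \ge\ \sigma(q),
\]
and $\sigma(q)\ge2^{-q+\phi(q)}$ when $q\ge3$.
\end{proof}

\section{Random lifted function is far from linear}\label{farsection}

\begin{proof}[Proof of Lemma~\ref{farlemma}]
Write $f(x)=F(x,0)+\lambda(x'x'')$, where $\lambda(z)=F(0,z)$. The
linear function $\lambda:K\to\F_2$ is zero with probability $2^{-m}$.
Suppose it is not, and let $g$ be any linear function. Then
\[
f(x)+g(x)=\lambda(x'x'')+\mu(x'')+(\text{terms not involving }x'')
\]
for a fixed linear $\mu:K\to\F_2$. With the other coordinates fixed,
the average of $(-1)^{f+g}$ over $x''$ vanishes unless
$\lambda(x'y)=\mu(y)$ for all $y\in K$. If this held for two distinct
values $a,b$ of $x'$, then $\lambda$ would vanish on $(a+b)K=K$. So at
most one of the $2^m$ values of $x'$ contributes, and the agreement of
$f$ and $g$ is at most $2^{-m}$.
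\end{proof}

\end{document}
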